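\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]

\newcommand{\R}{\mathbb{R}}

\title[Quadratic systems with an invariant parabola]
{Uniqueness of the limit cycle for quadratic systems with an invariant parabola}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
A quadratic system with an invariant parabola has at most one limit cycle, and this cycle is hyperbolic. Earlier proofs depend either on a uniqueness theorem for Li\'enard equations or on the corresponding theorem for quadratic systems with an invariant straight line. We give a short proof that uses neither. A single change of variables puts all these systems in predator-prey form, and there Rolle's theorem gives the sign of the characteristic exponent of every periodic orbit. We also shorten the reduction of these systems to quadratic systems with an invariant straight line.
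\end{abstract}

\maketitle

\section{Introduction}

The maximum number of limit cycles of a planar quadratic system (QS) is unknown, but it has been found for several families with an invariant algebraic curve. The classical example is the family of {\it QS with an invariant straight line}. They have at most one limit cycle, and it is hyperbolic. This theorem is the outcome of work of Cherkas and Zhilevich, Rychkov, Coll and Llibre, and Coppel, see \cite{CZ1,CZ2,CL,Cop,Ryc}.

Among irreducible conics, the delicate case is that of {\it QS with an invariant parabola}, studied by Christopher in \cite{Ch}. Zegeling and Kooij \cite{ZK} proved the uniqueness of the limit cycle by passing to a Li\'enard equation and applying a uniqueness theorem for such equations. The simplest proof that we know is the one of Gasull and Giacomini \cite[Thm.~1.1]{GG}. They exclude limit cycles in two subfamilies by means of Lyapunov-type functions, and they send the remaining systems birationally to QS with an invariant straight line. The counting of the cycles, and their hyperbolicity, are then left to the classical theorem recalled above.

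We give a direct proof of this first main theorem of \cite{GG}, and we also obtain the stability of the cycle. The other results of that paper, on algebraic limit cycles and on pairs of invariant curves, are not considered here.

\begin{theorem}\label{th:para}
Consider a quadratic system with an invariant parabola.
\begin{enumerate}[(i)]
\item It has at most one limit cycle. If the cycle exists, it is hyperbolic, it surrounds exactly one critical point, and its characteristic exponent and the divergence at this point have opposite signs.
\item If it has a limit cycle, then a birational change of variables and a change of time, both regular along the cycle, transform it into a quadratic system with an invariant straight line.
\end{enumerate}
\end{theorem}

The proof of item (i) does not use item (ii), nor any uniqueness criterion for limit cycles, nor the general theory of QS. Beyond one-variable calculus, it needs only the three textbook facts listed at the start of Section~\ref{se:pre}.

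The idea is the following. The system can be written as $\dot x=F(x)-w,$ $\dot w=wg(x),$ where $F'$ and $g$ are polynomials of degree at most two divided by a common denominator. So a nonzero combination $F'-\lambda g$ has at most two zeros. Together with Rolle's theorem, this allows us to compare each vertical chord in the left part of a periodic orbit with the chord of the same logarithmic length in the right part. The characteristic exponent is an integral over these pairs of chords, and the comparison shows that the integrand has a fixed sign.

Several ingredients have earlier sources. The functions $F'-\lambda g$ are a standard tool in Zhang Zhifen's uniqueness theorem \cite{Zh} and in its applications, such as those of Kuang and Freedman \cite{KF} to predator-prey systems and those of \cite{ZK}. Our Theorem~\ref{th:met} is a criterion of the same kind, and what we contribute is its short proof. The idea of comparing the two halves of an orbit at equal width, with the help of a fitted model, is taken from recent work on Li\'enard systems, see \cite{OAI} and \cite{CCT}. Here one constant $\lambda$ for each orbit is enough, and no variational equations have to be studied. Finally, the birational map in item (ii) is, up to a translation, the one of \cite{GG}. We only observe that the subfamilies treated separately there become QS with an invariant straight line after a polynomial change of variables.

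Section~\ref{se:pre} contains the criterion, and in Section~\ref{se:proof} we deduce Theorem~\ref{th:para} from it.

\section{Preliminary results}\label{se:pre}

We use the following facts about smooth planar vector fields $\mathcal X,$ see for instance \cite[Ch.~3]{Pe}.
\begin{enumerate}[(a)]
\item Let $h=\oint_\gamma\operatorname{div}\mathcal X\,{\rm d}t$ be the characteristic exponent of a periodic orbit $\gamma.$ If $h\neq0,$ then $\gamma$ is a hyperbolic limit cycle, attracting for $h<0$ and repelling for $h>0.$
\item A periodic orbit meets a transversal segment at most once.
\item (Poincar\'e--Bendixson) If an orbit stays in a compact set without critical points, then each of its two limit sets is a periodic orbit.
\end{enumerate}

\begin{theorem}\label{th:met}
Let $F,$ $g$ and $D$ be smooth functions on an open set $J\subset\R.$ Assume that $D$ has no zeros and that
\[
F'=A/D,\qquad g=B/D,
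\]
where $A$ and $B$ are polynomials of degree at most two. Then the system
\begin{equation}\label{eq:gause}
\dot x=F(x)-w,\qquad \dot w=w\,g(x)
\end{equation}
has at most one limit cycle in $J\times\R.$ If it exists, it surrounds exactly one critical point $(x_0,F(x_0)),$ and its characteristic exponent satisfies $hF'(x_0)<0.$ In particular, it is hyperbolic.
\end{theorem}

Note that $F'(x_0)$ is the divergence of \eqref{eq:gause} at that critical point.

\begin{proof}
The line $w=0$ is invariant, so no periodic orbit meets it. If $B\equiv0$ there are no periodic orbits. If $A=\lambda B$ for some $\lambda\in\R,$ then $|w|^{-\lambda-1}$ is an integrating factor on $w\ne0,$ and no periodic orbit is isolated. Hence we assume that $A$ and $B$ are linearly independent.

The change $(w,t)\mapsto(-w,-t)$ replaces $(F,g)$ by $(-F,-g)$ and $h$ by $-h.$ So in Steps 1--3 it suffices to consider a periodic orbit $\gamma$ contained in $w>0.$

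\smallskip

\noindent{\bf Step 1: The shape of $\gamma.$}
Let $[\alpha,\beta]$ be the range of $x$ on $\gamma.$ At a point of $\gamma$ where $\dot x=0$ we have $\ddot x=-\dot w=-wg(x)\neq0,$ so $x(t)$ has a nondegenerate extremum there. In particular $g(\alpha)<0<g(\beta).$ Since $\deg B\le2,$ the function $g$ has exactly one zero $x_0$ in $(\alpha,\beta),$ and it has the sign of $x-x_0$ on this interval.

For $\alpha<x<\beta,$ the orbit crosses the vertical line through $x$ in both directions, necessarily with $\dot x\ne0.$ The half-lines $w<F(x)$ and $w>F(x)$ are transversal, with $\dot x>0$ and $\dot x<0$ respectively. By (b), $\gamma$ meets each of them exactly once. Therefore $\gamma$ consists of the graphs of two smooth functions
\[
0<w_1(x)<F(x)<w_2(x),\qquad \alpha<x<\beta,
\]
which join at $(\alpha,F(\alpha))$ and $(\beta,F(\beta)).$ The graph of $F$ over $(\alpha,\beta)$ lies inside $\gamma,$ and $(x_0,F(x_0))$ is the only critical point inside $\gamma.$ The values of $\dot x$ on the two graphs are $v_i=F-w_i,$ and
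\begin{equation}\label{eq:graph}
v_1>0>v_2,\qquad v_i\,w_i'=w_i\,g.
\end{equation}
Moreover $|v_2/v_1|\to1$ as $x\to\alpha$ and as $x\to\beta,$ because these extrema of $x(t)$ are nondegenerate.

\smallskip

\noindent{\bf Step 2: Rolle's theorem.}
For $\lambda\in\R$ define
\[
W_\lambda(x)=\int_{w_1(x)}^{w_2(x)}\big(w-F(x)\big)\,w^{-\lambda-1}\,{\rm d}w.
\]
This function is continuous on $[\alpha,\beta]$ and vanishes at both ends. By \eqref{eq:graph}, the boundary terms in its derivative add up to $-g\,(w_2^{-\lambda}-w_1^{-\lambda}).$ Hence
\begin{equation}\label{eq:W}
W_\lambda'=(\lambda g-F')\int_{w_1}^{w_2}w^{-\lambda-1}\,{\rm d}w.
\end{equation}
So the zeros of $W_\lambda'$ in $(\alpha,\beta)$ are those of the nonzero polynomial $A-\lambda B,$ and there are at most two of them.

The quantity $F(x_0)^\lambda W_\lambda(x_0)$ tends to $\mp\infty$ as $\lambda\to\pm\infty.$ Thus we can fix $\lambda$ such that $W_\lambda(x_0)=0.$ By Rolle's theorem, $W_\lambda'$ vanishes in $(\alpha,x_0)$ and in $(x_0,\beta).$ It cannot have a third zero, so $W_\lambda'(x_0)\neq0,$ and $x_0$ is the only zero of $W_\lambda$ in $(\alpha,\beta).$ Evaluating \eqref{eq:W} at $x_0$ we get that $F'(x_0)\neq0$ and that
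\begin{equation}\label{eq:sign}
W_\lambda(x)\ \text{ has the sign of }\ -F'(x_0)(x-x_0)\ \text{ on }(\alpha,\beta).
\end{equation}

\smallskip

\noindent{\bf Step 3: The characteristic exponent.}
On $(\alpha,\beta)$ set
\[
\theta=\frac1{v_1}-\frac1{v_2}>0,\qquad \rho=\frac{w_2}{w_1},\qquad \mu=\frac F{v_1}+\frac F{v_2}.
\]
By \eqref{eq:graph}, $\rho'/\rho=-g\theta.$ Hence $\rho$ increases from $1$ to $\rho_0=\rho(x_0)$ and then decreases back to $1.$ Each value $s\in(1,\rho_0)$ is taken at exactly two points, $x_-(s)<x_0<x_+(s).$

The divergence of \eqref{eq:gause} is $F'+g,$ and $\oint_\gamma g\,{\rm d}t=\oint_\gamma {\rm d}w/w=0.$ Therefore $h=\int_\alpha^\beta F'\theta\,{\rm d}x.$ Using \eqref{eq:graph} once more,
\[
\Big(\log\Big|\frac{w_i}{v_i}\Big|\Big)'=\frac{gF}{v_i^2}-\frac{F'}{v_i},\qquad i=1,2,
\]
and subtracting these two equalities we obtain
\[
F'\theta=-\mu\,\frac{\rho'}{\rho}-\Big(\log\Big|\frac{w_1v_2}{w_2v_1}\Big|\Big)'.
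\]
By Step 1, the last logarithm tends to zero at $\alpha$ and at $\beta.$ We integrate from $x_-(1+\varepsilon)$ to $x_+(1+\varepsilon),$ take $s=\rho(x)$ as the variable on each side of $x_0,$ and let $\varepsilon\to0^+.$ This gives
\begin{equation}\label{eq:h}
h=\int_1^{\rho_0}\Big(\mu\big(x_+(s)\big)-\mu\big(x_-(s)\big)\Big)\frac{{\rm d}s}{s}.
\end{equation}

Now fix $s.$ At either of the points $x_\pm(s),$ the ratio $r=w_1/F$ belongs to $(1/s,1),$ and the substitution $w=w_1u$ shows that
\[
\frac{w_1^{\lambda}}{F}\,W_\lambda=\int_1^s(ru-1)\,u^{-\lambda-1}\,{\rm d}u,
\qquad
\mu=\frac1{1-r}+\frac1{1-rs}.
\]
Both right-hand sides are strictly increasing functions of $r\in(1/s,1).$ If $F'(x_0)<0,$ then \eqref{eq:sign} says that the first one is negative at $x_-(s)$ and positive at $x_+(s).$ So $r,$ and with it $\mu,$ is larger at $x_+(s)$ than at $x_-(s),$ and \eqref{eq:h} gives $h>0.$ If $F'(x_0)>0,$ these inequalities are reversed. In both cases $hF'(x_0)<0.$

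\smallskip

\noindent{\bf Step 4: Uniqueness.}
Some nonzero linear combination $C$ of $A$ and $B$ has degree at most one. Up to a constant factor, $C$ is $B$ or $A-\nu B$ for some $\nu\in\R.$ For every periodic orbit, $C$ has a zero in the corresponding interval $(\alpha,\beta).$ In the first case this zero is $x_0.$ In the second it is given by \eqref{eq:W} and Rolle's theorem, because $W_\nu(\alpha)=W_\nu(\beta)=0.$ Since $C$ has at most one zero $x_*,$ every periodic orbit surrounds the same point $(x_*,F(x_*)).$

Suppose that there are two periodic orbits. Then they are nested, and by Step 1 the closed annulus $K$ that they bound contains no critical points. All the periodic orbits in $K$ surround the same critical point, so by Step 3 they are all hyperbolic and have the same stability. Reversing time if necessary, we assume that they are attracting. Since they are isolated, the invariant set $K$ contains a nonperiodic orbit. By (c), this orbit tends in negative time to a periodic orbit in $K,$ which is impossible for an attracting cycle. This contradiction ends the proof.
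\end{proof}

\section{Proof of Theorem \ref{th:para}}\label{se:proof}

Let $\dot x=P(x,y),$ $\dot y=Q(x,y)$ be the QS. After an affine change of variables the parabola is $y=x^2.$ Its invariance means that
\[
Q-2xP=(d+2mx+2ey)(y-x^2)
\]
for some real constants $d,m,e.$ Comparing the terms of degree three, we find that $P=a+bx+cy+x(mx+ey)$ for some $a,b,c.$ In the coordinates $x$ and $z=y-x^2$ the system becomes
\begin{equation}\label{eq:xz}
\dot x=p(x)+\ell(x)z,\qquad \dot z=z\big(q(x)+2ez\big),
\end{equation}
where
\[
p=a+bx+(c+m)x^2+ex^3,\qquad q=d+2mx+2ex^2,\qquad \ell=c+ex.
\]

No periodic orbit meets the invariant line $z=0.$ Nor does a periodic orbit meet a line $x=x_1$ with $p(x_1)\ell(x_1)=0.$ Indeed, on each of the two half-lines $\{x=x_1,\ \pm z>0\},$ either $\dot x$ vanishes identically or it has a constant strict sign. So the half-line is invariant or is crossed in only one direction.

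\smallskip

\noindent{\bf Proof of (i).}
By the previous paragraph, all the periodic orbits lie in the region $\ell(x)\neq0.$ There we take $w=-z/\ell^2$ and a new time $\tau$ with ${\rm d}\tau/{\rm d}t=\ell^3.$ Since $\dot x=p-\ell^3w$ and $\dot w=(q-2ep/\ell)\,w,$ we arrive at system \eqref{eq:gause} on $J=\{\ell\ne0\},$ with
\[
F=\frac p{\ell^3},\qquad F'=\frac{p'\ell-3ep}{\ell^4},\qquad g=\frac{q\ell-2ep}{\ell^4}.
\]
The terms in $x^3$ cancel in the last two numerators, so Theorem~\ref{th:met} applies. Our changes preserve limit cycles and their hyperbolicity. Where they reverse time, they change the sign of both the characteristic exponent and the divergence at the critical point. This proves (i).

\smallskip

\noindent{\bf Proof of (ii).}
If $e=0,$ then \eqref{eq:xz} is already a QS with the invariant straight line $z=0.$ If $e\neq0,$ the cubic $p$ has a real root, and after translating $x$ in \eqref{eq:xz} we can write
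\[
p=p_1x+p_2x^2+ex^3,\qquad q=q_0+q_1x+2ex^2,\qquad \ell=\ell_0+ex.
\]
As $p(0)=0,$ all the periodic orbits lie in $xz\ne0.$ On this set the birational map
\[
U=\frac xz,\quad V=\frac{x^2}z,\qquad\text{with inverse}\qquad x=\frac VU,\quad z=\frac V{U^2},
\]
is a diffeomorphism onto $UV\ne0.$ Using $\dot U/U=\dot x/x-\dot z/z$ and $\dot V/V=2\dot x/x-\dot z/z,$ we get
\[
\begin{cases}
U\dot U=\ell_0U-eV+(p_1-q_0)U^2+(p_2-q_1)UV-eV^2,\\[2pt]
U\dot V=V\big(2\ell_0+(2p_1-q_0)U+(2p_2-q_1)V\big).
\end{cases}
\]
In the time $\tau$ given by ${\rm d}\tau/{\rm d}t=1/U,$ this is a QS with the invariant straight line $V=0.$ \qed

\end{document}
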